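\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GIT}{/\hspace{-3pt}/}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
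\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sst}{\mathrm{ss}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Intersection cohomology of the universal hyperk\"ahler implosion}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
The universal hyperk\"ahler implosion of a complex semisimple group $G$ is the affine closure of the
cotangent bundle of the basic affine space $G/U$. For every $G$, we give a closed formula for its
intersection cohomology as a graded representation of the Weyl group, and we express all stalks of its
intersection complex in terms of Springer representations. Both results come from a general theorem
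that reconstructs the intersection cohomology of a symplectic cone with a Hamiltonian torus action
from the intersection cohomology of its Hamiltonian reductions.
\end{quote}}

\section{Introduction}
{\bf Background.}
Let $G$ be a simply connected complex semisimple group of rank $r$, with Borel subgroup $B=TU$ and Weyl
group $W$. Dancer, Martens, and Proudfoot \cite{DMP} found a recursion for the intersection cohomology
Betti numbers of the Popov--Vinberg variety $\Spec\cO(G/U)$, which is the universal symplectic implosion
of \cite{GJS}. The subject of this paper is its hyperk\"ahler counterpart
$$Q_G := \Spec\cO\big(T^*(G/U)\big),$$
the {\bf universal hyperk\"ahler implosion}. It was constructed as a hyperk\"ahler quotient for
$G=\SL_n$ by Dancer, Kirwan, and Swann \cite{DKS}; for the hyperk\"ahler structure in general, see
\cite{CM}. It is a cone with symplectic singularities \cite{Gannon}, and it carries the
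{\bf Gelfand--Graev action} of $W$ \cite{GR,GK}, which does not preserve the open subset $T^*(G/U)$.
It has also been studied as a Coulomb branch and as a test case for symplectic duality
\cite{DHK,GW,Setiabrata}.

The recursion in \cite{DMP} comes from counting points on finitely many orbits, whose normal slices are
again Popov--Vinberg varieties. The variety $Q_G$ has no such orbit structure. The only simple groups for
which we know of an earlier computation of $\IH^*(Q_G)$ are $\SL_2$, where $Q_G=\C^4$, and $\SL_3$, where
$Q_G$ is the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$ \cite{Jia,MOV}.\\
\\
{\bf Results.}
Let $\cF$ be the set of {\bf flats}, that is, intersections of reflecting hyperplanes in $\ft^*$. For
$E\in\cF$, let $W_E\subset W$ be the pointwise stabilizer of $E$, and write $W(t)$ and $W_E(t)$ for the
Poincar\'e polynomials of these Coxeter groups. Let $b^E_1,\ldots,b^E_{\dim E}$ be the roots of the
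characteristic polynomial of the hyperplane arrangement induced on $E$; they are positive integers,
computed by Orlik and Solomon \cite{OS}. We prove that $\IH^*(Q_G)$ is concentrated in even degrees and that
\begin{equation}\label{main formula}
P_G(t):=\sum_{i\geq 0}t^i\dim\IH^{2i}(Q_G)
=\sum_{E\in\cF}(-t)^{\codim E}\,\frac{W(t)}{W_E(t)}\,\prod_{i=1}^{\dim E}\big(1+(b^E_i-1)t\big).
\end{equation}
This is a special case of Theorem \ref{main}, which also gives the graded character of the
Gelfand--Graev action. Together with Proposition \ref{local}, that theorem determines the stalk of the
intersection complex at every point of $Q_G$.

Theorem \ref{main} is deduced from a result that applies to any conical symplectic singularity with a
Hamiltonian torus action commuting with the dilations (Theorem \ref{reconstruction}). It says that the
intersection cohomology Poincar\'e polynomial of such a cone is an explicit linear combination of those of
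its Hamiltonian reductions. No resolution of singularities is needed.

We then draw two consequences. In type A, the polynomials \eqref{main formula} assemble into a power of a
deformed Bessel function (Corollary \ref{Bessel}), and the total dimensions are
$1,1,4,33,456,\ldots$. In every type, the total dimension of $\IH^*(Q_G)$ equals the middle Betti number of
a generic torus reduction of the Langlands dual Springer resolution (Proposition \ref{duality}). This
confirms a numerical prediction of symplectic duality.\\
\\
{\bf Methods.}
We push the intersection complex of a cone $M$ forward to $M\GIT T$. Kirwan's stratification
\cite{Kirwan} and Braden's theorem \cite{Braden} break the equivariant pushforward into pieces indexed by
stabilizers (Theorem \ref{decomposition}). This is a version, for singular Poisson varieties, of the
cohomological integrality theorems of \cite{DM,Hennecart,BDIKP}; the purity of the pushforward is a special
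case of \cite{Kinjo}. To control the pieces, we identify hyperbolic restriction with the vanishing cycles of
a component of the moment map. Comparisons of this kind appear in \cite{FK,BM}, and the compatibility of
hyperbolic restriction with nearby cycles appears in \cite{Nakajima,Richarz}.

The pieces live on fixed loci about which we know very little. The main step is to determine them anyway:
a weight estimate shows that certain alternating sums of the pieces are the intersection complexes of the
Hamiltonian reductions (Proposition \ref{alternating}), and these equations can be inverted. For quiver
varieties, a related role is played by the theorem that intersection complexes generate the BPS algebra
\cite{DHS}. Finally, the reductions of $Q_G$ are the fibers of the adjoint quotient of $\fg$, whose
cohomology is given by Springer theory.

\section{The universal hyperk\"ahler implosion}\label{sec:geometry}
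Varieties are complex and reduced, and cohomology has rational coefficients. We first isolate the properties
of $Q_G$ that our argument uses.

Let a torus $T$ of rank $r$ act on an affine variety $M$. A function $f$ has weight $\chi$ if
$f(sx)=\chi(s)f(x)$ for $s\in T$. For $x\in M$, let $C_x\subset\ft^*_\R$ be the convex cone generated by the
weights of functions that do not vanish at $x$, and let $F_x\subset\ft^*$ be its span. Only finitely many
cones occur. The subspace $F_x$ is the annihilator of the Lie algebra of the stabilizer of $x$. The faces of
$C_x$ are the cones $C_{x'}$ with $x'\in\overline{Tx}$, and $Tx$ is closed exactly when $C_x$ is a linear
subspace.

A {\bf Hamiltonian cone} is an irreducible affine Poisson variety $M$, with an action of $T$ with finite
kernel and a $T$-invariant map $\mu:M\to\ft^*$, such that:
\begin{itemize}
\item[(H1)] If $f$ has weight $\chi$ and $\xi\in\ft$, then
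$\{\langle\mu,\xi\rangle,f\}=\langle\chi,\xi\rangle f$.
\item[(H2)] Some action of $\Gm$ commutes with $T$, contracts $M$ to a point, and scales $\mu$ with positive
weight.
\item[(H3)] For all $x\in M$, we have $\mu(x)\in F_x$.
\end{itemize}
A {\bf group of symmetries} of $M$ is a finite group $\Gamma$ acting on $T$, together with an extension of
the action on $M$ to $T\rtimes\Gamma$ for which $\mu$ is equivariant.

\begin{lemma}\label{leaves}
If $M$ has symplectic singularities, then {\em (H3)} follows from {\em (H1)} and {\em (H2)}.
\end{lemma}

\begin{proof}
By \cite{Kaledin}, $M$ is a finite union of symplectic leaves, which are smooth locally closed
subvarieties. Let $\xi\in\ft$, and let $M^\xi$ be the zero locus of the corresponding vector field. Each point
of $M^\xi$ is a critical point of the restriction of $\langle\mu,\xi\rangle$ to a leaf, so this function takes
finitely many values on $M^\xi$. Since $M^\xi$ is $\Gm$-stable, the only possible value is zero.
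\end{proof}

We will use the Poisson bracket only through the next lemma.

\begin{lemma}\label{flow}
Let $M$ be a Hamiltonian cone, and let $f_1,\ldots,f_k$ be functions of weights $\chi_1,\ldots,\chi_k$ that do
not vanish at $x$. There is a holomorphic family of open embeddings $\tau_s$ of a classical neighborhood of
$x$ into $M$, defined for small $s\in\C^k$, such that
$$\tau_0=\operatorname{id},\qquad \mu\circ\tau_s=\mu+\sum_i s_i\chi_i,\qquad F_{\tau_s(z)}=F_z.$$
If a linear map $\ell$ defined on $\ft^*$ takes $\chi_1,\ldots,\chi_k$ to a basis of its target, then
$(z,s)\mapsto\tau_s(z)$ identifies $M$, near $x$, with the product of a fiber of $\ell\circ\mu$ and a ball.
\end{lemma}

\begin{proof}
The vector field $v_i=f_i^{-1}\{-,f_i\}$ is defined near $x$ and satisfies $v_i(\mu)=\chi_i$. It has a local
holomorphic flow, as one sees by extending it to an ambient affine space. It is $T$-invariant, so its flow
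preserves Lie algebras of stabilizers. Let $\tau_s$ be the composition of these flows for times
$s_1,\ldots,s_k$. The last statement holds because $s$ can be read off from the value of $\ell\circ\mu$.
\end{proof}

We now return to $Q_G$. Identify $\fg$ with $\fg^*$ and $\ft$ with $\ft^*$ by the Killing form, so that
$T^*(G/U)=G\times^U\mathfrak{b}$. The actions of $G$ and $T$ have moment maps $\mu_G:Q_G\to\fg$ and
$\mu:Q_G\to\ft^*$. We rely on the following known results.

\begin{theorem}{\em \cite{GR,GK,Gannon}}\label{known}
The scheme $Q_G$ is a normal affine variety with symplectic singularities. The action of $G\times T$ extends
to an action of $G\times(T\rtimes W)$, for which $\mu_G$ is $W$-invariant and $\mu$ is $W$-equivariant.
\end{theorem}

The variety $T^*(G/U)$ is a principal $T$-bundle over $\tilde\fg=G\times^B\mathfrak{b}$. The map from
$\tilde\fg$ to the normal variety $\fg\times_{\ft^*/W}\ft^*$ is projective, and it is an isomorphism over the
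regular elements of $\fg$. It follows that
$$Q_G\GIT T=\fg\times_{\ft^*/W}\ft^*,$$
and that $Q_G\to Q_G\GIT T$ is a principal $T$-bundle over the regular elements.

Call a nilpotent element $e\in\fg$ {\bf irregular} if its projection to each simple factor of $\fg$ is not
regular. Let $\cB_e\subset G/B$ be its Springer fiber, let $\cS_e\subset\fg$ be a Slodowy slice at $e$
\cite{Slodowy}, and put
$$Q_e:=\mu_G^{-1}(\cS_e),\qquad\text{so that}\qquad Q_e\GIT T=\cS_e\times_{\ft^*/W}\ft^*.$$
The element $e=0$ is irregular, and $Q_0=Q_G$.

\begin{proposition}\label{slice}
If $e$ is irregular, then $Q_e$ is a Hamiltonian cone with group of symmetries $W$. Its vertex $x_e$ is the
unique closed $T$-orbit over $(e,0)$, and the local intersection cohomology of $Q_G$ at $x_e$ is
$\IH^*(Q_e)$.
\end{proposition}

\begin{proof}
The usual contracting action of $\Gm$ on $\cS_e$ combines dilation with a cocharacter of $G$. It therefore lifts
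to an action on $Q_e$ that commutes with $T$, scales $\mu$ with weight $2$, and contracts $Q_e\GIT T$ to
$(e,0)$. In particular, $Q_e$ is connected. The action map $G\times\cS_e\to\fg$ is smooth, and hence so is
$G\times Q_e\to Q_G$. Thus $Q_e$ is normal and irreducible, and $\IC_{Q_G}$ restricts to a shift of
$\IC_{Q_e}$. The torus acts freely over the regular elements of $\cS_e$. The Poisson structure and (H1) are
inherited from $Q_G$, because $Q_e$ is its Hamiltonian reduction by a unipotent subgroup of $G$, as in
\cite{GG}.

Suppose that the closed orbit over $(e,0)$ is not a point. Then there are functions $f_\pm$ on $Q_G$ of
opposite nonzero weights $\pm\chi$ that do not vanish on it. The invariant function $f_+f_-$ is nonzero at
$(e,0)$, so $f_+$ trivializes the line bundle associated with $\chi$ on $\cB_e$. For each simple root $\alpha$,
the Richardson orbit of the minimal parabolic $P_\alpha$ is subregular in one simple factor and regular in the
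others, so its closure contains $e$. Hence $\cB_e$ contains a fiber of $G/B\to G/P_\alpha$, and
$\langle\chi,\alpha^\vee\rangle=0$. This contradicts $\chi\neq0$. The closed orbit is therefore a point $x_e$,
which is fixed by $T\times\Gm$.

Choose nonzero generators $f_i$ of $\cO(Q_e)$ that vanish at $x_e$ and have weights $(\chi_i,k_i)$ for
$T\times\Gm$. A nonempty product of these generators with $T$-weight zero is a nonzero function on
$Q_e\GIT T$ vanishing at $(e,0)$, so it has positive $\Gm$-weight. Consequently there is no nontrivial
non-negative linear relation among the vectors $(\chi_i,k_i)$ and $(0,1)$. Some cocharacter of $T\times\Gm$
is then positive on all of them, which proves (H2). Lemma \ref{leaves} now gives (H3) for $Q_0=Q_G$, and hence
for its subvariety $Q_e$. Finally, (H2) implies that the stalk of $\IC_{Q_e}$ at $x_e$ is its global
cohomology.
\end{proof}

The points $x_e$ account for all of the singularities of $Q_G$.

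\begin{proposition}\label{local}
The analytic germ of $Q_G$ at any point is the product of a smooth germ and a germ $(Q_{G'},x_e)$, where $G'$
is the derived group of a Levi subgroup of $G$ and $e\in\fg'$ is irregular.
\end{proposition}

\begin{proof}
Let $x\in Q_G$. By Lemma \ref{flow}, we may move $x$, without changing its germ or $F_x$, so that
$\zeta=\mu(x)$ lies in no subspace $F_{x'}\subsetneq F_x$. By (H3), the orbit of $x$ is then closed. Let $L$ be
the centralizer of $\zeta$, let $U_L=U\cap L$, and let $D\subset\ft$ be the complement of the root hyperplanes
that do not contain $\zeta$.

For $h\in D$, the map $U\times^{U_L}(h+\fu_L)\to h+\fu$ is bijective. Indeed, the semisimple part of an
element of $h+\fu$ is $U$-conjugate to $h$, the same holds for $L$, and the centralizer of $h$ is contained in
$L$. A bijective morphism of smooth connected varieties is an isomorphism, so over $D$ we have
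$T^*(G/U)\cong G\times^LT^*(L/U_L)$ and therefore $Q_G\cong G\times^LQ_L$.

Let $G'=[L,L]$ and let $Z$ be the connected center of $L$. Then $Q_L$ is the quotient of $Q_{G'}\times T^*Z$ by
a free action of the finite group $G'\cap Z$. Up to a smooth factor, our germ is thus the germ of $Q_{G'}$ at a
point with closed torus orbit that lies over a nilpotent element. The group $G'$ is a product of simple groups,
and $Q_{G'}$ is the corresponding product. The factors in which the nilpotent element is regular contribute
smooth germs. Discarding them replaces $L$ by a smaller Levi subgroup, and Proposition \ref{slice} identifies
the remaining point with some $x_e$.
\end{proof}

\section{Decomposition by stabilizers}\label{sec:decomposition}
Fix a Hamiltonian cone $M$ of dimension $m$ with group of symmetries $\Gamma$, and factor $\mu$ as
$$M\overset{\pi}{\longrightarrow}Y:=M\GIT T\overset{\nu}{\longrightarrow}\ft^*.$$
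Fix also a finite $\Gamma$-stable set $\cL$ of rational subspaces of $\ft^*$ that is closed under intersection
and contains every $F_x$. For $F\in\cL$, let $F^\circ$ be the complement in $F$ of the smaller members of
$\cL$. Let $T_F\subset T$ be the subtorus whose Lie algebra is the annihilator of $F$, and let
$M_F=\{x\mid F_x\subset F\}$ be its fixed locus. By (H3), $\mu(M_F)\subset F$.

We use mixed Hodge modules \cite{Saito} and their equivariant version (see \cite{Tubach}). All functors are
derived. We write $K=\IC_M$, normalized to be a pure Hodge module of weight $m$, and we normalize nearby and
vanishing cycles $\psi$ and $\phi$ to preserve perversity. The pushforward along $[M/T]\to Y$ is denoted by
$\pi^T_*$. When a subquotient of $\ft^*$ is used as a space of coefficients, we mean its rational form, with
Hodge type $(1,1)$. Thus $\HH^*(BT)=\Sym\ft^*$ and $\HH^*(T)=\bigwedge\ft^*$.

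Let $\nu:Z\to F$ be a map from a variety to a vector space. We call a complex $\cG$ on $Z$ {\bf acyclic over
$F$} if
$$\phi_{g\circ\nu}\big(\cG|_{\nu^{-1}(E)}\big)=0$$
for every linear subspace $E\subset F$ and every nonzero linear form $g$ on $E$. This property passes to direct
summands and to proper pushforwards over $F$, and it can be checked after a smooth surjective pullback. It holds
if $Z$ is locally the product of a fiber of $\nu$ and a ball in $F$, with $\cG$ pulled back from the fiber. A
nonzero complex that is acyclic over $F$ cannot be supported over a proper subspace of $F$.

\begin{lemma}\label{acyclic}
Let $\cG$ be a pure complex of weight $n$ on $Z$ that is acyclic over $F$.
\begin{enumerate}
\item If $\cG$ is perverse and $E\subset F$ has codimension $c$, then $\cG|_{\nu^{-1}(E)}[-c]$ is a pure Hodge
module of weight $n-c$.
\item Suppose that $Z$ is affine, that an action of $\Gm$ contracts $Z$ to a point $o$ and scales $\nu$ with
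positive weight, and that $\cG$ is equivariant. Then $\HH^i(Z;\cG)$ is pure of weight $n+i$, and it restricts
isomorphically to $\HH^i(\nu^{-1}(\zeta);\cG)$ for all $\zeta\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), induction reduces us to the case where $E$ is a hyperplane. Let $i$ be the inclusion of
$\nu^{-1}(E)$. Since the vanishing cycles are zero, $i^*\cG[-1]\cong\psi\cG\cong i^!\cG[1](1)$. The first term
has weights at most $n-1$, the second is perverse, and the third has weights at least $n-1$.

For (2), the contraction identifies the cohomology of $\cG$ on any nonempty closed $\Gm$-stable subvariety with
the stalk $\cG_o$. Global cohomology does not lower weights and stalks do not raise them, so we obtain purity. We
also obtain the case $\zeta=0$, and for $\zeta\neq0$ we may assume that $F=\C\zeta\cong\C$. Let $j$ be the
inclusion of $Z'=\{\operatorname{Re}\nu>0\}$. The vanishing of $\phi_\nu\cG$ at $o$ says that
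$\cG_o\to(j_*j^*\cG)_o$ is an isomorphism \cite[Exercise VIII.13]{KS}. Both complexes are constant along
$\R_{>0}$-orbits, so $\HH^*(Z;\cG)\to\HH^*(Z';\cG)$ is an isomorphism. The action identifies $Z'$ with the
product of $\nu^{-1}(\zeta)$ and a sector in $\C^\times$, which finishes the proof.
\end{proof}

We next recall Kirwan's stratification \cite{Kirwan}. Choose a rational inner product on $\ft^*_\R$ and a
rational vector $\theta$. Let $\theta_F$ be the orthogonal projection of $\theta$ to $F$, and let
$\lambda_F=\theta_F-\theta$. We take $\theta$ generic, so that the lengths $|\lambda_F|$ are distinct and, for
$F,F'\in\cL$,
$$\lambda_F\perp F'\ \Longrightarrow\ F'\subset F\qquad\text{and}\qquad
\theta_F\in F'\ \Longrightarrow\ F\subset F'.$$
After rescaling $\theta$, the inner product makes each $\lambda_F$ a cocharacter of $T_F$. By the first
implication, its fixed locus is $M_F$. Let $\iota:M_F^+\to M$ be the inclusion of its attracting locus and
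$p:M_F^+\to M_F$ the limit map. Let
$$M_F^\sst:=\{x\in M_F\mid\theta_F\in C_x\}\qquad\text{and}\qquad\Sigma_F:=p^{-1}(M_F^\sst).$$
By the second implication, $F_x=F$ for all $x\in M_F^\sst$. The GIT quotient $M_F^\sst/T$ is therefore
geometric, and it is projective over $Y$.

\begin{lemma}\label{strata}
The sets $\Sigma_F$ partition $M$, and the union of those with $|\lambda_F|\leq c$ is open for every $c$.
\end{lemma}

\begin{proof}
The point of $C_x$ nearest to $\theta$ lies in the relative interior of a face, so it equals $\theta_F$ for a
unique $F\in\cL$. A given $\theta_F$ is this nearest point exactly when $\theta_F\in C_x$ and $\lambda_F$ is
non-negative on $C_x$. The second condition says that $x\in M_F^+$, in which case
$C_{p(x)}=C_x\cap\lambda_F^\perp$. The two conditions together therefore say that $x\in\Sigma_F$. Openness
holds because $C_z\supset C_x$ for all $z$ in a Zariski neighborhood of $x$.
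\end{proof}

\begin{proposition}\label{hyperbolic}
The complex $\Phi_F:=p_*\iota^!K$ is a pure Hodge module of weight $m$ on $M_F$, and its restriction to
$M_F^\sst$ is acyclic over $F$.
\end{proposition}

\begin{proof}
Let $h=p_*\iota^!$, and define $\iota_-$ and $p_-$ using the repelling locus. Braden's theorem \cite{Braden},
applied after embedding $M$ in a representation, says that $h\cong(p_-)_!\,\iota_-^*$ on equivariant complexes.
One description does not lower weights and the other does not raise them, so $\Phi_F$ is pure of weight $m$.

Let $g=\langle\mu,\lambda_F\rangle$. We claim that $\Phi_F$ is isomorphic, as a constructible complex, to the
unipotent vanishing cycles $\phi_g^uK$, and is therefore perverse. When $F=\ft^*$, we have $g=0$ and both are
equal to $K$. In general, $g$ is invariant and vanishes on $M_F$ by (H3), so it vanishes on the attracting and
repelling loci. Let $i$ and $j$ be the inclusions of $g^{-1}(0)$ and its complement; we omit $i_*$ from the
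notation. The second description of $h$ gives $h(\cG)\cong h(i^*\cG)$ for equivariant $\cG$, and the first
gives $h(j_*j^*K)=0$. Hence $h(i^*j_*j^*K)=0$. Now $i^*j_*j^*K$ is the cone of the logarithm of monodromy on
$\psi^u_gK$. This nilpotent endomorphism thus becomes invertible after applying $h$, so $h(\psi^u_gK)=0$. The
triangle $\psi^u_gK\to\phi^u_gK\to i^*K$ then gives
$$\Phi_F\cong h(i^*K)\cong h(\phi_g^uK).$$
If $x\notin M_F$, some function that does not vanish at $x$ has weight $\chi$ with
$\langle\chi,\lambda_F\rangle\neq0$. By Lemma \ref{flow}, $g$ is the projection of a product near $x$. Thus
$\phi^u_gK$ is supported on $M_F$, so $h$ leaves it unchanged. This proves the claim.

Finally, let $x\in M_F^\sst$. Apply Lemma \ref{flow} to functions whose weights form a basis of $F_x=F$, with
$\ell$ a projection onto $F$. In the resulting local product decomposition of $M$, both $K$ and $g$ are pulled
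back from the fiber of $\ell\circ\mu$. The same is then true of $\phi^u_gK$. Since $\ell\circ\mu=\mu$ on $M_F$,
acyclicity follows.
\end{proof}

\begin{theorem}\label{decomposition}
For each $F\in\cL$, there is a $\Gm$-equivariant pure Hodge module $\cA_F$ on $\nu^{-1}(F)$, of weight
$m-\dim F$ and acyclic over $F$. These modules are permuted by $\Gamma$, and there is a $\Gamma$-equivariant
isomorphism
$$\bigoplus_i{}^p\!\HH^i(\pi^T_*K)[-i]\;\cong\;\bigoplus_{F\in\cL}\cA_F[\dim F]\otimes\Sym(\ft^*/F),$$
where $\ft^*/F$ is placed in degree $2$.
\end{theorem}

\begin{proof}
By Lemma \ref{strata}, $\pi^T_*K$ is an iterated extension of the equivariant pushforwards $K_F$ of the
$!$-restrictions of $K$ to the strata $\Sigma_F$. Since $\pi=\pi\circ p$ on $\Sigma_F$, the complex $K_F$ is the
pushforward of $\Phi_F$ along $[M_F^\sst/T]\to Y$.

Let $k=\dim F$ and choose a splitting $T=T_F\times T'$. A Hodge module has at most one equivariant structure for
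a connected group, so $\Phi_F$ is pulled back from $[M_F^\sst/T']$. Define $\cA_F[k]$ to be its pushforward
along $[M_F^\sst/T']\to Y$. This complex is $\Gm$-equivariant, and
$$K_F\cong\cA_F[k]\otimes\HH^*(BT_F).$$

Any $k$ functions whose weights form a basis of $F$ define, where they do not vanish, an equivariant map to
$T'/\Delta$ for a finite group $\Delta$. Hence $M_F^\sst$ is covered by open sets of the form
$T'\times^\Delta Z$. By Proposition \ref{hyperbolic}, $\Phi_F|_Z[-k]$ is a pure Hodge module of weight $m-k$ that
is acyclic over $F$. The same holds for the $\Delta$-invariant part of its pushforward to $Z/\Delta$. Thus
$\cA_F$ is the pushforward of such a module along the projective map $M_F^\sst/T\to Y$. It is therefore acyclic
over $F$, pure of weight $m-k$, and a direct sum of shifts of simple Hodge modules.

By (H3), all orbits in $M_F\cap\mu^{-1}(F^\circ)$ have dimension $k$, so they are all closed. The map
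$M_F^\sst/T\to Y$ is therefore injective over $F^\circ$, and $\cA_F$ is perverse there. By acyclicity, no simple
summand of $\cA_F$ is supported over a proper subspace of $F$. Hence every summand is nonzero over $F^\circ$, and
$\cA_F$ is perverse.

Each $K_F$ is pure of weight $m$, so the connecting maps in perverse cohomology vanish. Thus
${}^p\!\HH^*(\pi^T_*K)$ is pure, hence semisimple, in each degree, and it has a filtration by
$\HH^*(BT)$-submodules with subquotients ${}^p\!\HH^*(K_F)$. The subspace $F=\HH^2(BT')$ acts by zero on
${}^p\!\HH^*(K_F)$, because $\cA_F$ occupies a single perverse degree. So this subquotient is the module
$\cA_F[k]\otimes\Sym(\ft^*/F)$. Finally, $F$ can be recovered from any simple constituent of $\cA_F$ as the span
of the image of its support under $\nu$. The filtration therefore splits canonically. It follows that $\Gamma$
permutes the summands, compatibly with the module structure, and hence permutes their lowest terms $\cA_F$.
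\end{proof}

\section{Closed formula}\label{sec:formula}
We keep the notation of Section \ref{sec:decomposition}. To determine the modules $\cA_F$, we study the ordinary
pushforward $\pi_*K$, beginning with its stalks.

\begin{lemma}\label{stalk}
If $Tx$ is closed and $y=\pi(x)$, then restriction gives an isomorphism
$\HH^*((\pi_*K)_y)\cong\HH^*(Tx;K)$.
\end{lemma}

\begin{proof}
We work in the classical topology. Write $T=T_c\times A$ with $T_c$ compact and $A\cong\R^r$, and choose weight
vectors $f_i$ that generate $\cO(M)$. For $\epsilon>0$ and an open neighborhood $D$ of $y$, let
$$V=\big\{z\in\pi^{-1}(D)\ \big|\ -\epsilon<|f_i(z)|-|f_i(x)|<\epsilon\text{ for all }i\big\}.$$
A point $z\in\pi^{-1}(y)$ with $|f_i(z)|=|f_i(x)|$ for all $i$ has $C_z=C_x$, so its orbit is closed, and it lies
in $T_cx$. By compactness, the sets $V$ form a basis of neighborhoods of $T_cx$. For each $z$, the set
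$\{a\in A\mid az\in V\}$ is open and convex. The action map $A\times V\to AV$ is thus a topological submersion
with contractible fibers. Since $K$ is equivariant, restriction gives $\HH^*(AV;K)\cong\HH^*(V;K)$.

The sets $AV$ are cofinal among $T$-stable open neighborhoods of $Tx$. So are the sets $\pi^{-1}(D)$, because
$\pi$ takes closed $T$-stable sets to closed sets \cite{Neeman}. In the limit we obtain
$\HH^*((\pi_*K)_y)\cong\HH^*(T_cx;K)\cong\HH^*(Tx;K)$.
\end{proof}

Let $Y^s\subset Y$ be the open set over which all stabilizers are finite. For $E\in\cL$, let
$Y_E=\nu^{-1}(E^\circ)$, and let $X_E$ be the closure of $Y^s\cap Y_E$ in $Y_E$. For generic $\zeta\in E$, the
fiber $X_\zeta$ of $X_E$ is the closure of the stable locus in the Hamiltonian reduction
$\mu^{-1}(\zeta)\GIT T$. By Lemma \ref{flow}, $\mu$ is locally the projection of a product on $\pi^{-1}(Y^s)$.
Hence $X_E$ is either empty or of pure dimension
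$$n_E:=m-2r+\dim E,$$
and $M$ is smooth over a dense open subset of $X_E$. Let $\Gamma_E$ be the setwise stabilizer of $E$. For
$F\supset E$, put
$$\cA_{F,E}:=\cA_F|_{Y_E}[\dim E-\dim F].$$
By Lemma \ref{acyclic}, this is a pure Hodge module of weight $m+\dim E-2\dim F$.

\begin{proposition}\label{alternating}
In the Grothendieck group of $\Gamma_E$-equivariant pure Hodge modules of weight $m+\dim E$ on $Y_E$, we have
$$(-1)^r\big[\IC_{X_E}\otimes\det\ft^*\big]=\sum_{k}(-1)^k
\Big[\bigoplus_{F\supset E,\ \dim F=k}\cA_{F,E}\otimes\det F\Big].$$
\end{proposition}

\begin{proof}
The Grothendieck group of $\Gamma_E$-equivariant mixed Hodge modules on $Y_E$ is graded by weight. We compute in
two ways the component of weight $m+\dim E$ of the class of $(\pi_*K)|_{Y_E}$.

The map $M\to[M/T]$ is a principal $T$-bundle, so $\pi_*K$ is an iterated extension of the complexes
$\pi^T_*K\otimes\bigwedge^j\ft^*[-j]$. We apply Theorem \ref{decomposition} and the Koszul identity
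$$\big[\Sym(\ft^*/F)\big]\cdot\sum_j(-1)^j\big[{\textstyle\bigwedge^j}\ft^*\big]
=\sum_j(-1)^j\big[{\textstyle\bigwedge^j}F\big],$$
noting that all sums are finite in each weight. Only the members $F\supset E$ of $\cL$ meet $E^\circ$, so
$$\big[(\pi_*K)|_{Y_E}\big]=\sum_j(-1)^{j-\dim E}
\Big[\bigoplus_{F\supset E}\cA_{F,E}\otimes{\textstyle\bigwedge^j}F\Big].$$
The terms of weight $m+\dim E$ are those with $j=\dim F$. Their sum is $(-1)^{\dim E}$ times the right-hand
side of the proposition.

For the second computation, let $y\in Y_E$ and let $Tx$ be the closed orbit over $y$. Let $k=\dim Tx$, and let
$b$ be the largest integer with $\HH^b(K_x)\neq0$. By Noetherian induction, we may stratify $Y_E$ by smooth,
affine, equidimensional, $\Gamma_E$-stable subvarieties $S$ such that, along each $S$, the cohomology sheaves of
$\pi_*K$ are locally constant, $k$ and $b$ are constant, and $x$ is either always smooth or always singular in
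$M$.

The orbit $Tx$ has a finite cover by a $k$-dimensional torus $T'$ on which $K$ becomes constant. By Lemma
\ref{stalk}, the stalk cohomology of $\pi_*K$ at $y$ is a summand of $\HH^*(T')\otimes\HH^*(K_x)$. Its weights
are therefore at most $2k+m+b$. The perverse cohomology modules of $(\pi_*K)|_S$ thus have weights at most
\begin{equation}\label{weight bound}
2k+m+b+\dim S.
\end{equation}

The union of the closed orbits over $S$ is constructible of dimension $\dim S+k$. Choose a smooth subvariety
$S'$ of it of that dimension, and a point $x\in S'$. Since $\mu(x)\in F_x\cap E^\circ$, we have $F_x\supset E$.
Apply Lemma \ref{flow} to $k-\dim E$ functions whose weights form a basis of $F_x/E$. The map
$(z,s)\mapsto\tau_s(z)$ is injective near $(x,0)$ in $S'\times\C^{k-\dim E}$, since $\mu$ modulo $E$ recovers
$s$. Its image lies in the locus where $K$ has nonzero stalk cohomology in degree $b$. The support condition for
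the intersection complex gives
\begin{equation}\label{dimension bound}
\dim S+2k-\dim E\leq-b,
\end{equation}
with strict inequality unless $b=-m$. If equality holds, the image has dimension $m$, so it contains a smooth
point with finite stabilizer. These two properties are preserved by $\tau_s$.

By \eqref{weight bound} and \eqref{dimension bound}, the weights on $S$ are at most $m+\dim E$. This value can
occur only if $S\subset Y^s$, $\dim S=n_E$, and $M$ is smooth over $S$. The strata with these properties have
dense union in $X_E$. On such a stratum, the stalks of $\pi_*K$ are $\HH^*(T)[m]$, and the part of top weight is
the constant local system $\det\ft^*$ in degree $r-m$.

Since $S$ is affine, extension by zero from $S$ is exact for the perverse $t$-structure. It takes a pure Hodge
module to a module whose part of top weight is the intermediate extension. The component of weight $m+\dim E$
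of $[(\pi_*K)|_{Y_E}]$ is therefore
$$(-1)^{m-r-n_E}\big[\IC_{X_E}\otimes\det\ft^*\big]=(-1)^{r-\dim E}\big[\IC_{X_E}\otimes\det\ft^*\big].$$
Comparing the two computations proves the proposition.
\end{proof}

Pure Hodge modules that are equivariant for a finite group form a semisimple category. After terms are moved so
that all signs are positive, Proposition \ref{alternating} therefore becomes an isomorphism. Push this
isomorphism forward to a dense $\Gamma_E$-stable Zariski open subset of $E^\circ$, small enough that pushforward
commutes with restriction to fibers and that $\IC_{X_E}$ restricts to a shift of $\IC_{X_\zeta}$. By Lemma
\ref{acyclic}, each $\cA_F$ gives the constant local system with fiber $\HH^*(Y;\cA_F)$. The local system with
fibers $\IH^*(X_\zeta)$ is a summand of a sum of these, so it is also constant. Let $I_E$ be its space of
sections. Thus
$$I_E\cong\IH^*(X_\zeta)\quad\text{for generic $\zeta\in E$,}$$
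and $I_E$ is a graded representation of $\Gamma_E$.

For an element $w$ acting on a graded vector space $V$, write
$\ch_wV=\sum_it^{i/2}\operatorname{tr}(w\,|\,V^i)$. Given $w\in\Gamma$, let $\cL^w$ be the set of $w$-stable
members of $\cL$. Define polynomials $\kappa_E(w,t)$ for $E\in\cL^w$ by M\"obius inversion of the equations
\begin{equation}\label{kappa}
\sum_{E\in\cL^w,\ E\subset F}\kappa_E(w,t)=\det(1-tw\,|\,F)\,\det(-tw\,|\,\ft^*/F)\qquad(F\in\cL^w).
\end{equation}

\begin{theorem}\label{reconstruction}
For every Hamiltonian cone $M$ with group of symmetries $\Gamma$, and every $w\in\Gamma$,
$$\ch_w\IH^*(M)=\sum_{E\in\cL^w}\kappa_E(w,t)\,\ch_wI_E.$$
\end{theorem}

\begin{proof}
For $F\in\cL^w$, put $c_F=t^{(m-\dim F)/2}\ch_w\HH^*(Y;\cA_F)$. By (H2), $\IH^*(M)$ is pure, so
$\IH^*_T(M)\cong\IH^*(M)\otimes\Sym\ft^*$ as graded representations of $\Gamma$. On the other hand,
$\IH^*_T(M)$ is the cohomology of $\pi^T_*K[-m]$. The perverse spectral sequence for this complex degenerates,
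because its terms are pure by Theorem \ref{decomposition} and Lemma \ref{acyclic}. Taking traces gives
$$\frac{\ch_w\IH^*(M)}{\det(1-tw\,|\,\ft^*)}=\sum_{F\in\cL^w}\frac{c_F}{\det(1-tw\,|\,\ft^*/F)},$$
or equivalently
\begin{equation}\label{first}
\ch_w\IH^*(M)=\sum_{F\in\cL^w}\det(1-tw\,|\,F)\,c_F.
\end{equation}

Now let $E\in\cL^w$, push Proposition \ref{alternating} forward as above, and take traces on sections. The module
$\IC_{X_E}$ contributes $t^{-n_E/2}\ch_wI_E$, and $\cA_{F,E}$ contributes $t^{\dim F-(m+\dim E)/2}c_F$.
Multiplying by $t^{(m+\dim E)/2}$, we obtain
\begin{equation}\label{second}
\det(-tw\,|\,\ft^*)\,\ch_wI_E=\sum_{F\in\cL^w,\ F\supset E}\det(-tw\,|\,F)\,c_F.
\end{equation}
Therefore
$$\sum_{E\in\cL^w}\kappa_E(w,t)\ch_wI_E
=\sum_{F\in\cL^w}\frac{c_F}{\det(-tw\,|\,\ft^*/F)}\sum_{E\in\cL^w,\ E\subset F}\kappa_E(w,t),$$
and the theorem follows from \eqref{kappa} and \eqref{first}.
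\end{proof}

We can now prove the main result. Let $W$ act on $\HH^*(\cB_e)$ by the Springer representation, normalized so
that $\HH^0$ is trivial. For $e=0$, this is the coinvariant algebra of $W$.

\begin{theorem}\label{main}
Let $e\in\fg$ be an irregular nilpotent element. Then $\IH^*(Q_e)$ is concentrated in even degrees, and for all
$w\in W$,
$$\ch_w\IH^*(Q_e)=\sum_{E\in\cF^w}\kappa_E(w,t)\,\ch_w\big(\HH^*(\cB_e)^{W_E}\big),$$
where $\kappa_E(w,t)$ is defined by \eqref{kappa} with $\cF$ in place of $\cL$. Moreover,
$$\kappa_E(1,t)=(-t)^{\codim E}\prod_{i=1}^{\dim E}\big(1+(b_i^E-1)t\big).$$
In particular, Equation \eqref{main formula} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{slice}, Theorem \ref{reconstruction} applies to $M=Q_e$ and $\Gamma=W$, with
$Y=\cS_e\times_{\ft^*/W}\ft^*$. Choose $\cL$ to contain $\cF$. For $E\in\cL$, let $\bar E$ be the smallest flat
containing $E$. Every point of $Y_E$ then has stabilizer $W_{\bar E}$ in $W$. Regular elements are dense in each
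fiber of $\cS_e\to\ft^*/W$, so $X_E=Y_E$.

Proposition \ref{alternating} for $E=\ft^*$ shows that $\cA_{\ft^*}$ and $\IC_Y$ agree over $(\ft^*)^\circ$.
Neither has a summand supported on the complement, so they are isomorphic. Hence $\cI:=\IC_Y[-\dim Y]$ is acyclic
over $\ft^*$. The quotient $Y/W=\cS_e$ is smooth, so the $W$-invariant part of the pushforward of $\cI$ to
$\cS_e$ is the constant sheaf. Taking stalks, we see that the natural map
$$\Q_{Y_E}\longrightarrow\big(\cI|_{Y_E}\big)^{W_{\bar E}}$$
is an isomorphism. By Lemma \ref{acyclic}(1), $\Q_{Y_E}$ is thus a shift of a semisimple perverse sheaf. It is
indecomposable on each connected component, so it is a shift of $\IC_{Y_E}$. Lemma \ref{acyclic}(2) now gives
$$I_E\cong\IH^*(Y)^{W_{\bar E}}\cong\HH^*(\cB_e)^{W_{\bar E}},$$
equivariantly for the stabilizer of $E$. For the last step, $\IH^*(Y)$ is the stalk of $\cI$ at $(e,0)$, which is
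$\HH^*(\cB_e)$ because $\tilde\fg\to\fg\times_{\ft^*/W}\ft^*$ is a small resolution. The resulting action of $W$
is Lusztig's construction of the Springer representation \cite{Lusztig}.

For $F\in\cF$, we have $E\subset F$ if and only if $\bar E\subset F$. The sums of the polynomials $\kappa_E$ over
the fibers of the map $\cL^w\to\cF^w$, $E\mapsto\bar E$, therefore satisfy \eqref{kappa} for $\cF$. This proves
the formula. Springer fibers have no odd cohomology, so the case $w=1$ shows that $\IH^*(Q_e)$ has none either.

Let $\chi_E(s)=\prod_i(s-b^E_i)$ be the characteristic polynomial of the arrangement induced on $E\in\cF$. These
polynomials satisfy $\sum_{E\subset F}\chi_E(s)=s^{\dim F}$. For $w=1$, the right-hand side of \eqref{kappa} is
$(-t)^r(1-t^{-1})^{\dim F}$, so $\kappa_E(1,t)=(-t)^r\chi_E(1-t^{-1})$, as claimed. Finally,
$\HH^*(G/B)^{W_E}$ has Poincar\'e polynomial $W(t)/W_E(t)$, which gives \eqref{main formula}.
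\end{proof}

\begin{remark}
If $Z\subset G$ is a central subgroup, then $Q_{G/Z}=Q_G/Z$. Since $G$ is connected, $Z$ acts trivially on
$\IH^*(Q_G)$. The formulas for $\IH^*(Q_G)$ therefore hold for all connected semisimple groups.
\end{remark}

\begin{example}
Write $[n]=1+t+\cdots+t^{n-1}$. For $G_2$, the flats are the plane, six lines, and the origin, and the exponents
of the plane are $1$ and $5$. Hence
$$P_{G_2}(t)=[2][6](1+4t)-6t[6]+t^2=1+5t^2+4t^3+4t^4+4t^5+3t^6+4t^7.$$
For comparison, the Popov--Vinberg variety of $G_2$ has intersection cohomology Poincar\'e polynomial $1+t^2$
\cite{DMP}.
\end{example}

\section{Type A}
Write $P_n(t)=P_{\SL_n}(t)$ and $[n]!=[1][2]\cdots[n]$. Flats correspond to set partitions of
$\{1,\ldots,n\}$. A partition with $k$ blocks, of sizes $n_1,\ldots,n_k$, has exponents $1,\ldots,k-1$. Equation
\eqref{main formula} thus becomes the following sum over set partitions:
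\begin{equation}\label{partitions}
P_n(t)=\sum(-t)^{n-k}\frac{[n]!}{[n_1]!\cdots[n_k]!}\prod_{j=1}^{k-2}(1+jt).
\end{equation}

\begin{corollary}\label{Bessel}
In $\Q(t)[[u]]$, we have
$$1+(1-t)\sum_{n\geq1}\frac{P_n(t)\,u^n}{n!\,[n]!}=\Bigg(\sum_{n\geq0}\frac{(-tu)^n}{n!\,[n]!}\Bigg)^{1-1/t}.$$
In particular, if $J_0$ denotes the Bessel function, then
$$\sum_{n\geq1}\dim\IH^*(Q_{\SL_n})\,\frac{u^n}{(n!)^2}=-\log J_0(2\sqrt u).$$
\end{corollary}

\begin{proof}
Let $x=\sum_{n\geq1}(-t)^{n-1}u^n/(n!\,[n]!)$. By \eqref{partitions} and the exponential formula,
$$\sum_{n\geq1}\frac{P_n(t)\,u^n}{n!\,[n]!}=\sum_{k\geq1}\frac{x^k}{k!}\prod_{j=1}^{k-2}(1+jt)
=\frac{(1-tx)^{1-1/t}-1}{1-t},$$
where the last step is the binomial theorem. This is the first identity, and its limit as $t\to1$ is the second.
\end{proof}

\begin{example}
For $n=2$, we get $P_2(t)=(1+t)-t=1$, as we must, since $Q_{\SL_2}=\C^4$. For $n=3$, we get
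$$P_3(t)=[3]!\,(1+t)-3t[3]+t^2=1+2t^2+t^4.$$
This matches the known answer for the minimal nilpotent orbit closure of $\mathfrak{so}_8$ \cite{MOV}. Theorem
\ref{main} gives the graded traces
$$(1-t)(1-t^3)+t[3]-t^2=1+t^4\qquad\text{and}\qquad(1+t)(1-t)(1-t^2)+t^2=1-t^2+t^4$$
for a transposition and a $3$-cycle. Thus $\IH^4$ is the reflection representation of $S_3$, and $\IH^8$ is
trivial. This is consistent with the identification of the Gelfand--Graev action with triality \cite{Jia}.
\end{example}

\section{The Betti numbers}
Let $N$ be the number of positive roots, so that $\dim Q_G=2(N+r)$. The support condition at the vertex gives
$\deg P_G(t)\leq N+r-1$. For simple groups other than $\SL_2$, this bound is attained.

\begin{proposition}
Let $G$ be simple of rank $r\geq2$, with exponents $1=m_1<m_2\leq\cdots\leq m_r$. Then $P_G(t)$ has degree
$N+r-1$ and leading coefficient $(m_2-1)\cdots(m_r-1)$.
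\end{proposition}

\begin{proof}
For $E=\ft^*$, the numbers $b_i^E$ are the exponents, so the corresponding term of \eqref{main formula} has the
stated degree and leading coefficient. For any other nonzero flat, $W(t)/W_E(t)$ has degree less than $N$ and one
of the numbers $b^E_i$ equals $1$, so the term has smaller degree. The term for $E=0$ has degree $r<N+r-1$.
\end{proof}

Symplectic duality predicts that the total dimension of the intersection cohomology of a symplectic cone is the
middle Betti number of a resolution, or generic deformation, of the dual cone \cite{BLPW}. The dual of
$Q_{\SL_n}$ is the Hamiltonian reduction of the nilpotent cone by the maximal torus \cite{DHK,GW,Setiabrata}. We
verify the prediction for this pair and for its analogue in every type.

Let $\cB^\vee$, $\cN^\vee$, and $T^\vee$ be the flag variety, nilpotent cone, and maximal torus of the Langlands
dual group. Let $\mu^\vee$ be the moment map for the action of $T^\vee$ on $T^*\cB^\vee$. For generic $\zeta$, the
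reduction $Z_\zeta:=(\mu^\vee)^{-1}(\zeta)/T^\vee$ is an orbifold of complex dimension $2(N-r)$. Let
$\mathsf m$ be the M\"obius function of $\cF$, ordered by inclusion.

\begin{proposition}\label{duality}
We have
$$\dim\IH^*(Q_G)=(-1)^r\sum_{E\in\cF}\mathsf m(0,E)\,[W:W_E]=\dim\HH^{2(N-r)}(Z_\zeta).$$
\end{proposition}

\begin{proof}
Equation \eqref{kappa} gives $\kappa_E(1,1)=(-1)^r\mathsf m(0,E)$, so the first equality follows from Theorem
\ref{main}.

By Lemma \ref{leaves}, $\cN^\vee$ is a Hamiltonian cone for $T^\vee$. Let $O\subset T^*\cB^\vee$ be the preimage
of its semistable locus for a generic character. Stabilizers on $O$ are finite, so $\mu^\vee$ is a submersion
there, and $O/T^\vee$ is an orbifold that is proper over $\cN^\vee\GIT T^\vee$. The pushforward of its constant
sheaf is therefore pure and acyclic over the target of $\mu^\vee$. For generic $\zeta$, every point of $\cN^\vee$
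over $\zeta$ is stable, so $Z_\zeta$ is a fiber of $O/T^\vee$. By Lemma \ref{acyclic}(2), $\HH^*(Z_\zeta)$ is
pure. Its Betti numbers can thus be read from the compactly supported weight polynomial of $Z_\zeta$, in which we
write $q$ for the class of the affine line.

The Lie algebra of the stabilizer of a point $b\in\cB^\vee$ is a flat in $\ft^\vee=\ft^*$, and $\mu^\vee$ maps
$T^*_b\cB^\vee$ linearly onto the annihilator of this flat. Hence $(\mu^\vee)^{-1}(\zeta)$ is an affine bundle of
rank $N-r$ over the set of points with finite stabilizer. The points whose flat contains $E$ form $[W:W_E]$
copies of a flag variety with weight polynomial $W_E(q)$. By M\"obius inversion, $Z_\zeta$ has weight polynomial
$$\frac{q^{N-r}}{(q-1)^r}\sum_{E\in\cF}\mathsf m(0,E)\,[W:W_E]\,W_E(q).$$
The middle Betti number is the coefficient of $q^{N-r}$, which gives the second equality.
\end{proof}

\begin{remark}
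Up to sign, the middle expression in Proposition \ref{duality} is the M\"obius number of the poset of parabolic
cosets in $W$. That poset is Cohen--Macaulay by a theorem of Douvropoulos and Josuat-Verg\`es \cite{DJ}, so
$\dim\IH^*(Q_G)$ is also the rank of the top reduced homology of its proper part.
\end{remark}

\appendix
\section{Appendix}
The following polynomials are obtained from \eqref{main formula}. They depend only on the Coxeter group $W$, so
types $B_n$ and $C_n$ give the same answer.
\begin{align*}
P_{A_1}(t)&=1\\
P_{A_2}(t)&=1+2t^2+t^4\\
P_{A_3}(t)&=1+5t^2+3t^3+7t^4+7t^5+5t^6+3t^7+2t^8\\
P_{A_4}(t)&=1+9t^2+9t^3+29t^4+41t^5+62t^6+67t^7+76t^8+63t^9+49t^{10}\\
&\qquad+29t^{11}+15t^{12}+6t^{13}\\
P_{B_2}(t)&=1+3t^2+2t^3+t^4+2t^5\\
P_{B_3}(t)&=1+8t^2+10t^3+19t^4+27t^5+30t^6+31t^7+27t^8+20t^9+12t^{10}+8t^{11}\\
P_{D_4}(t)&=1+11t^2+16t^3+44t^4+84t^5+128t^6+168t^7+213t^8+216t^9+201t^{10}\\
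&\qquad+176t^{11}+119t^{12}+76t^{13}+36t^{14}+16t^{15}
\end{align*}

{\small
\begin{thebibliography}{99}
\bibitem{Braden} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
\bibitem{BLPW} T.~Braden, A.~Licata, N.~Proudfoot, and B.~Webster, \emph{Quantizations of conical symplectic resolutions II: category $\cO$ and symplectic duality}, Ast\'erisque 384 (2016).
\bibitem{BM} T.~Braden and C.~Mautner, \emph{Ringel duality for perverse sheaves on hypertoric varieties}, arXiv:1709.03004.
\bibitem{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo, and T.~P\u{a}durariu, \emph{Cohomology of symmetric stacks}, preprint (2025).
\bibitem{CM} P.~Crooks and M.~Mayrand, \emph{Universal hyperk\"ahler implosion and the cotangent bundle of the basic affine space}, arXiv:2612.46919.
\bibitem{DHK} A.~Dancer, A.~Hanany, and F.~Kirwan, \emph{Symplectic duality and implosions}, arXiv:2004.09620.
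\bibitem{DKS} A.~Dancer, F.~Kirwan, and A.~Swann, \emph{Implosion for hyperk\"ahler manifolds}, Compos. Math. 149 (2013).
\bibitem{DMP} A.~Dancer, J.~Martens, and N.~Proudfoot, \emph{Intersection cohomology of Popov--Vinberg varieties}, arXiv preprint (2025).
\bibitem{DHS} B.~Davison, L.~Hennecart, and S.~Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, preprint (2023).
\bibitem{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).
\bibitem{DJ} T.~Douvropoulos and M.~Josuat-Verg\`es, \emph{Homology character of the parabolic coset poset}, arXiv:2509.11905.
\bibitem{FK} M.~Finkelberg and D.~Kubrak, \emph{Vanishing cycles on Poisson varieties}, Funct. Anal. Appl. 49 (2015).
\bibitem{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).
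\bibitem{Gannon} T.~Gannon, \emph{Proof of the Ginzburg--Kazhdan conjecture}, Adv. Math. 448 (2024).
\bibitem{GW} T.~Gannon and H.~Williams, \emph{Differential operators on the base affine space of $\SL_n$ and quantized Coulomb branches}, preprint (2023).
\bibitem{GK} V.~Ginzburg and D.~Kazhdan, \emph{Differential operators on $G/U$ and the Gelfand--Graev action}, Adv. Math. 403 (2022).
\bibitem{GR} V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015).
\bibitem{GJS} V.~Guillemin, L.~Jeffrey, and R.~Sjamaar, \emph{Symplectic implosion}, Transform. Groups 7 (2002).
\bibitem{Hennecart} L.~Hennecart, \emph{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.
\bibitem{Jia} B.~Jia, \emph{The geometry of the affine closure of $T^*(\SL_n/U)$}, preprint (2021).
\bibitem{Kaledin} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
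\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem{Kinjo} T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.
\bibitem{Kirwan} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem{Lusztig} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981).
\bibitem{MOV} A.~Malkin, V.~Ostrik, and M.~Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. 126 (2005).
\bibitem{Nakajima} H.~Nakajima, \emph{Lectures on perverse sheaves on instanton moduli spaces}, arXiv:1604.06316.
\bibitem{Neeman} A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. 122 (1985).
\bibitem{OS} P.~Orlik and L.~Solomon, \emph{Coxeter arrangements}, Proc. Sympos. Pure Math. 40, Part 2 (1983).
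\bibitem{Richarz} T.~Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).
\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem{Setiabrata} L.~Setiabrata, \emph{Hikita surjectivity for $\cN/\!/\!/T$}, arXiv:2410.16217.
\bibitem{Slodowy} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.
\bibitem{Tubach} S.~Tubach, \emph{Mixed Hodge modules on stacks}, preprint (2024).
\end{thebibliography}}

\end{document}
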